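\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\LG}{\mathcal{LG}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\orb}{\mathrm{orb}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
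\DeclareMathOperator{\hmf}{hmf}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Condensation of dg categories and the completion of Landau-Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the equivariant completion of the bicategory of Landau-Ginzburg models. It is the bicategory of all smooth and proper $\Z_2$-graded dg categories whose Serre functor has finite order, so in particular it contains every Calabi-Yau variety. If separable algebras without a Frobenius structure are allowed, every smooth and proper category occurs. This follows from a classification theorem in characteristic zero: a smooth and proper category~$A$ is the category of modules over a separable algebra of defects in some tensor power of a non-semisimple category~$B$ if and only if every derivation of the ground ring that deforms~$B$ trivially also deforms~$A$ trivially. In the $\Z$-graded case this is an inclusion of fields of definition, and for $B=D^b(\mathbb P^1)$ it is an analogue of Belyi's theorem in all dimensions.
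\end{abstract}

\tableofcontents

\section{Introduction and summary}

A two-dimensional topological field theory can often be rebuilt from another one by filling the worldsheet with a network of defect lines. Ordinary orbifolds are the case in which the defects come from a finite group. Carqueville and Runkel~\cite{CR} formalised the general construction. To a bicategory~$\B$ of theories and defects they associate its \textsl{equivariant completion} $\B_\eq$, whose objects are theories together with a $\Delta$-separable Frobenius algebra of defects, and its \textsl{orbifold completion} $\B_\orb\subset\B_\eq$, where the algebra is also symmetric. Their main example is the bicategory $\LG$ of Landau-Ginzburg models. This raises two questions. Which theories can be reached from Landau-Ginzburg models? And when can one given theory be reached from another?

Let us first describe the answer informally. Suppose that $X:B\to A$ and $Y:A\to B$ are defects such that the invisible defect~$I_A$ is a direct summand of $X\otimes Y$. Then strips of the phase~$B$ can be opened up anywhere in the phase~$A$, and~$A$ is described by the modules over the separable algebra $X^\dagger\otimes X$ in~$B$. Borrowing a term from~\cite{GJF}, we call~$A$ a \textsl{condensate} of~$B$ and write $A\preceq B$. Defects of invertible quantum dimension provide examples.

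Our theories are the smooth and proper dg algebras over an algebraically closed field~$k$ of characteristic zero, graded by~$\Z$ or by~$\Z_2$. They form a bicategory~$\Sm$ over the ground ring $R=k$ or $R=k[u^{\pm1}]$, respectively. It contains the derived categories of smooth projective varieties, and in the $\Z_2$-graded case it contains $\LG$.

There is a simple obstruction to condensation. Theories and defects are given by structure constants in~$R$. A derivation~$\partial$ of~$R$ moves these constants, so it deforms two theories and the defects between them all at once. The deformation of~$A$ is measured by a Kodaira-Spencer class $\kappa_A(\partial)\in\HH^2(A)$, and if this class vanishes for~$B$ then it vanishes for every condensate of~$B$. For instance, an elliptic curve with transcendental $j$-invariant is not a condensate of a variety defined over~$\Q$. In the $\Z_2$-graded case there is the additional derivation $u\partial_u$, which rescales potentials and detects quasi-homogeneity.

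\medskip

Our main result (Theorem~\ref{thm:main}) is that, up to tensor powers, there is no other obstruction. Write $\Der_A$ for the space of derivations~$\partial$ with $\kappa_A(\partial)=0$. Then for all $A,B\in\Sm$ with~$B$ not semisimple,
\begin{equation}\label{eq:main}
A\preceq B^{\otimes m}\ \text{ for some } m
\quad\Longleftrightarrow\quad
\Der_B\subset\Der_A\,.
\end{equation}

From this we compute the completions of $\LG$. Let $\LG_\sep$ be defined like $\LG_\eq$, but with arbitrary separable algebras. In Theorem~\ref{thm:completion} we prove that, in the $\Z_2$-graded case,
\begin{equation}\label{eq:completion}
\LG_\sep\cong\Sm\,,\qquad
\LG_\eq\cong\big\{A\in\Sm\ \big|\ \text{the Serre functor of $A$ has finite order}\big\}\,.
\end{equation}
Hence every smooth and proper Calabi-Yau or fractional Calabi-Yau category is, after reducing its grading mod~2, the category of modules over a $\Delta$-separable Frobenius algebra of matrix factorisations. The only potentials needed are sums, in disjoint variables, of
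\[
v^5+v^2w^2+w^5\qquad\text{and}\qquad y^4+t\,y^2z^2+z^4\quad(t\in k)\,.
\]
For two arbitrary potentials, \eqref{eq:main} becomes a condition in their Jacobi rings (Theorem~\ref{thm:potentials}).

In the $\Z$-graded case each theory has a smallest algebraically closed field of definition~$k_A$, and the right-hand side of~\eqref{eq:main} says that $k_A\subset k_B$. It follows that a smooth projective complex variety is defined over~$\Qbar$ if and only if its derived category is a condensate of that of some $(\mathbb P^1)^m$. It also follows that every smooth and proper $\Z$-graded category over~$\C$ is a condensate of a product of elliptic curves (Corollary~\ref{cor:varieties}).

The proof has two steps. We first regard a theory as a $\Q$-algebra and approximate its identity functor by functors that pass through representations of finite posets. This uses that $\Q$-linearity is a property of an exact functor and not extra structure. Returning to $R$-linear functors then meets finitely many obstructions, of which the Kodaira-Spencer class is the first. In the second step we remove them one after another by tensoring with further copies of~$B$.

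\medskip

Earlier comparisons with Landau-Ginzburg models concern particular families. Orlov's correspondence~\cite{Orl1} treats Calabi-Yau hypersurfaces. Defects of invertible quantum dimension were constructed between simple singularities in~\cite{CR,CRR}, and for further examples in~\cite{RW}. The bicategory $\LG_\eq$ is used in~\cite{CS} to produce fully extended $r$-spin TQFTs. These are classified there by fully dualisable objects with a trivialisation of the $r$-th power of the Serre automorphism, so by~\eqref{eq:completion} every such TQFT valued in $\Z_2$-graded~$\Sm$ has its value on the point in $\LG_\eq$. Orlov~\cite{Orl2} embedded categories with a full exceptional collection into derived categories of varieties, and asked whether all smooth and proper categories embed in this way. Corollary~\ref{cor:varieties} gives a positive answer with separable functors~\cite{Bal} in place of fully faithful ones. Other higher-dimensional analogues of Belyi's theorem~\cite{Bel}, in terms of Lefschetz pencils, are in~\cite{GD,Jav}.

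Several of our tools come from elsewhere. Computing with additive functors inside the category of all functors is the idea behind MacLane cohomology~\cite{JP}. The operators in Section~\ref{subsec:twisted} are a version of those of Eisenbud~\cite{Eis}. Descent along a derivation with vanishing Kodaira-Spencer class is due to Buium~\cite{Bui} for projective varieties. Proposition~\ref{prop:lift} adapts results of~\cite{DS,Ram} to bimodules.

We do not determine the smaller bicategory $\LG_\orb$, and we do not classify the defects of invertible quantum dimension asked for in \cite[Sect.\,7.3]{CR}; see Remark~\ref{rem:limits}.

\section{Algebraic background}

In this section we fix the bicategory in which we work and collect the elementary properties of condensates.

\subsection{Smooth and proper algebras}

We treat both gradings at once. For a field~$F$ of characteristic zero let $R_F=F$ in the $\Z$-graded case, and $R_F=F[u^{\pm1}]$ with $|u|=2$ in the $\Z_2$-graded case. All graded $R_F$-modules are free, and ``finite-dimensional'' means of finite rank. We put $R=R_k$. Plain tensor products of algebras and complexes are over the ground ring in use, tensor products over dg algebras are derived, and $A^\e=A\otimes A^\op$.

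A \textsl{theory} over $R_F$ is a dg $R_F$-algebra~$A$ which has finite-dimensional cohomology and is perfect as an $A^\e$-module. Theories over~$R$ are the objects of~$\Sm$. A 1-morphism $X:B\to A$ is a perfect $A$-$B$-bimodule, 2-morphisms are morphisms in the derived category, and the unit~$I_A$ is the diagonal bimodule. A theory is \textsl{defined over} a subfield~$F$ if it is equivalent to the base change of a theory over~$R_F$. We use the following standard facts, see \cite{TV,Shk}.
\begin{enumerate}
\item[(S1)] Opposites and tensor products of theories are theories. A module over a theory is perfect if and only if its cohomology is finite-dimensional. The categories $\Perf(A)$ are Krull-Schmidt.
\item[(S2)] The linear dual $S_A$ of~$I_A$ is invertible and induces the Serre functor of $\Perf(A)$. A 1-morphism $X:B\to A$ with linear dual~$X^\vee$ has right adjoint $X^\dagger\cong X^\vee\otimes_AS_A^{-1}$ and left adjoint $S_B^{-1}\otimes_BX^\vee$. The two are isomorphic if and only if $S_A\otimes_AX\cong X\otimes_BS_B$.
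\item[(S3)] The algebra $\HH^*(A)=\Ext^*_{A^\e}(A,A)$ is finite-dimensional and graded commutative, and it is compatible with tensor products and field extensions. We call~$A$ \textsl{connected} if $\HH^*(A)=R_F\oplus\fm$ for a nilpotent ideal~$\fm$. Every theory over~$R$ is equivalent to a finite product of connected ones, its \textsl{blocks}.
\item[(S4)] Smooth and proper algebras over a filtered colimit of commutative dg rings descend to a finite stage \cite{Toe}, \cite[Thm.\,3.2]{KKM}. So do perfect bimodules and their morphisms, and hence equivalences.
\end{enumerate}

\subsection{Condensates}

An algebra in a monoidal category is \textsl{separable} if its multiplication has a section which is a bimodule map. Let~$\B$ be a bicategory with idempotent complete morphism categories. We write $\B_\sep$ for the bicategory of pairs $(a,M)$, with $M\in\B(a,a)$ a separable algebra, together with bimodules and bimodule maps. Composition is the relative tensor product, which exists as in \cite[Lem.\,2.3]{CR}. Up to equivalence, $\B_\eq$ is the full subbicategory of $\B_\sep$ on those algebras that admit a $\Delta$-separable Frobenius structure.

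\begin{definition}
A theory~$A$ is a \textsl{condensate} of~$B$, written $A\preceq B$, if $I_A$ is a direct summand of $X\otimes_BY$ for some 1-morphisms $X:B\to A$ and $Y:A\to B$.
\end{definition}

This relation is transitive, and it is preserved by tensor products and field extensions. Each block of~$B$ is a condensate of~$B$.

\begin{lemma}\label{lem:sep}
We have $A\preceq B$ if and only if there is $X:B\to A$ whose counit $\ev:X\otimes_BX^\dagger\to I_A$ has a section. In this case $M=X^\dagger\otimes_AX$ is separable, and $X:(B,M)\to(A,I_A)$ is an equivalence in $\Sm_\sep$. In particular $\Perf(A)$ is the category of $M$-modules in $\Perf(B)$.
\end{lemma}

\begin{proof}
By adjunction every map $X\otimes_BY\to I_A$ factors through $\ev$, which gives the first claim. If~$s$ is a section of $\ev$, then $1\otimes s\otimes1$ is a bimodule section of the multiplication of~$M$. Now argue as in \cite[Prop.\,4.4]{CR}. If a map~$g$ out of $X\otimes_BX^\dagger$ satisfies $g\circ(1\otimes\ev)=g\circ(\ev\otimes1)$, then precomposing with $1\otimes s$ gives $g=g\circ s\circ\ev$. Hence $\ev$ is a coequaliser, and $X\otimes_MX^\dagger\cong I_A$.
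\end{proof}

We call~$B$ \textsl{semisimple} if every morphism~$\varphi$ in $\Perf(B)$ is of the form $\varphi\psi\varphi$. By duality it does not matter whether left or right modules are used. Let~$L$ be the path algebra of the quiver $\bullet\to\bullet$ over the ground ring.

\begin{lemma}\label{lem:A2}
\begin{enumerate}
\item[(i)] The incidence algebra of a finite poset~$P$ is a condensate of $L^{\otimes|P|}$.
\item[(ii)] If a theory~$B$ over~$R$ is not semisimple, then $L\preceq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $p\mapsto\{q\leqslant p\}$ embeds~$P$ as a full subposet of the lattice of subsets of~$P$, whose incidence algebra is $E=L^{\otimes|P|}$. So the incidence algebra of~$P$ is $eEe=eE\otimes_EEe$ for an idempotent~$e$.

(ii) Let $\varphi:G\to G'$ be a closed map of semifree perfect right $B$-modules which is not of the form $\varphi\psi\varphi$ in $\Perf(B)$. It defines a map of dg algebras $L\to E=\End_B(G\oplus G')$. As an $L$-bimodule, $E$ is the composite of $G\oplus G':B\to L$ with its dual. So it suffices to split $L\to E$ in $D(L^\e)$.

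An $L$-bimodule is a commutative square of complexes. For~$E$ the initial corner is $\Hom(G',G)$, the terminal corner is $\Hom(G,G')$, and the diagonal is $\psi\mapsto\varphi\psi\varphi$. Let~$J$ be the square with~$R$ at every corner, and~$J'$ the square with~$R$ at the initial corner only. Morphisms from~$E$ to these injective bimodules are linear forms on $H^0\Hom(G,G')$ and $H^0\Hom(G',G)$, respectively. There is an exact sequence $0\to L\to J\to J'\to0$. Choose a linear form~$\lambda$ with $\lambda(\varphi)=1$ and $\lambda(\varphi\psi\varphi)=0$ for all~$\psi$. Then $\lambda:E\to J$ lifts to $E\to L$. This lift restricts to the identity on~$L$, because $\HH^0(L)=k$ and $\lambda(\varphi)=1$.
\end{proof}

\section{Kodaira-Spencer classes}

In this section we construct the obstruction described in the introduction and relate it to fields of definition.

\subsection{Definition and properties}

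Let~$\widetilde E$ be a dg algebra which is free over $R_F[\varepsilon]$, where $\varepsilon^2=0$, and put $E=\widetilde E/\varepsilon$. A \textsl{curved lift} of a dg $E$-module~$N$ is a graded $\widetilde E$-module, free over $R_F[\varepsilon]$ and reducing to~$N$, together with a lift~$\tilde d$ of the differential that obeys the Leibniz rule. Then $\tilde d^2=\varepsilon\,o$ for a closed $E$-linear map $o:N\to N[2]$.

Semifree modules have curved lifts. Given a closed map $g:N'\to N$ with~$N'$ semifree, and curved lifts of both modules, lift~$g$ to an $\widetilde E$-linear map~$\tilde g$ and write $\tilde d\tilde g-\tilde g\tilde d=\varepsilon h$. Then $og-go=dh+hd$. Hence~$o$ is a natural transformation on $D(E)$, and it can be computed from any curved lift.

Let $\Der(R_F)$ be the space of degree zero derivations of~$R_F$. It is $\Der(F)$ in the $\Z$-graded case and $\Der(F)\oplus F\,u\partial_u$ in the $\Z_2$-graded case. For $\partial\in\Der(R_F)$ consider the inclusion $\iota:R_F\to R_F[\varepsilon]$ and the ring map $\tau=\iota+\varepsilon\partial$. We write $A_\iota$ and $A_\tau$ for the two base changes of a theory~$A$.

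\begin{definition}
The \textsl{Kodaira-Spencer class} $\kappa_A(\partial)\in\HH^2(A)$ is the class~$o$ of the diagonal bimodule with respect to $\widetilde E=A_\tau\otimes_{R_F[\varepsilon]}A_\iota^\op$. We put $\Der_A=\{\partial\mid\kappa_A(\partial)=0\}$.
\end{definition}

\begin{lemma}\label{lem:KS}
\begin{enumerate}
\item[(i)] For every $X:B\to A$ we have $\kappa_A(\partial)\otimes1_X=1_X\otimes\kappa_B(\partial)$ in $\Ext^2(X,X)$. Hence $A\preceq B$ implies $\Der_B\subset\Der_A$.
\item[(ii)] $\kappa_{A\otimes B}(\partial)=\kappa_A(\partial)\otimes1+1\otimes\kappa_B(\partial)$.
\item[(iii)] Up to a universal sign, $\kappa_A(\partial)$ is represented by the Hochschild cocycle obtained by applying~$\partial$ to the structure constants of the differential and the product of~$A$ in a homogeneous basis.
\item[(iv)] $\kappa_A(\partial)$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
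(i) For $\alpha,\beta\in\{\iota,\tau\}$ let $o_{\alpha\beta}(X)$ be the class of~$X$ with respect to $A_\alpha\otimes B_\beta^\op$. Base change shows that $o_{\alpha\alpha}=0$. Tensoring curved lifts of semifree bimodules gives
\[
o_{\alpha\gamma}(X\otimes_BY)=o_{\alpha\beta}(X)\otimes1+1\otimes o_{\beta\gamma}(Y)\,.
\]
Apply this to $I_A\otimes_AX$ with indices $(\tau,\iota,\iota)$, and to $X\otimes_BI_B$ with indices $(\tau,\tau,\iota)$. Both sides of the claimed identity are then equal to $o_{\tau\iota}(X)$. If $\kappa_B(\partial)=0$, it follows that $\kappa_A(\partial)$ acts as zero on $X\otimes_BY$ and on its summands.

(ii) Tensor the curved lifts of the two diagonals over $R_F[\varepsilon]$.

(iii) The basis gives an isomorphism $j:A_\tau\to A_\iota$ of graded $R_F[\varepsilon]$-modules. Lift the bar resolution of~$A$ by using~$A_\tau$ in all tensor factors except the last, and by using~$j$ to multiply into the last factor~$A_\iota$. Then $\tilde d^2$ measures the failure of~$j$ to be a map of dg algebras. This failure is~$\varepsilon$ times the stated cocycle.

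(iv) In the $\Z$-graded case this holds for degree reasons. Otherwise suppose that $u^{-1}\kappa_A(\partial)$ is not nilpotent. Then some multiple of it is a nonzero idempotent in $\HH^0(A)$, which projects onto a nonzero summand of~$I_A$. But by~(i), applied to~$A$ as a 1-morphism $R_F\to A$, this idempotent acts as zero on the cohomology of~$A$.
\end{proof}

By~(iii), $\kappa_A$ is linear in~$\partial$ and compatible with field extensions, and $\Der_{A^\op}=\Der_A$. If~$A$ is defined over~$F$, then $\kappa_A(\partial)$ depends only on the restriction of~$\partial$ to~$R_F$. By~(ii) and~(iv), for connected theories we have
\begin{equation}\label{eq:Dertensor}
\Der_{A\otimes B}=\Der_A\cap\Der_B\,.
\end{equation}

\subsection{Fields of definition}

\begin{proposition}\label{prop:descent}
Let~$K$ be an algebraically closed field of finite transcendence degree over~$\Q$, and let $A_1,\dots,A_l$ be theories over~$R_K$. Suppose that some nonzero $\partial\in\Der(K)$ lies in every $\Der_{A_i}$. Then all~$A_i$ are defined over one algebraically closed subfield of smaller transcendence degree.
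\end{proposition}

\begin{proof}
Let $\tau=\exp(s\partial):K\to K[[s]]$, and let~$\iota$ be the inclusion. We first show that for each $A=A_i$ the base changes $A^\tau$ and $A^\iota$ along these maps are equivalent. All completions are taken degreewise.

Choose a homogeneous basis of~$A$ containing the unit. Let~$T$ be the tensor coalgebra of $A[1]$, with bar differential~$b$, and let~$\nabla$ be the coefficientwise action of~$\partial$ on~$T$. By Lemma~\ref{lem:KS}(iii), $[\nabla,b]=[h,b]$ for a normalised $R_K$-linear coderivation~$h$ of degree zero, which may have a component of arity zero. So $\nabla-h$ commutes with~$b$ and obeys the co-Leibniz rule. Therefore
\[
\exp\big(s(\nabla-h)\big):T\longrightarrow T[[s]]
\]
is a $\tau$-semilinear morphism of dg coalgebras, congruent to the identity modulo~$s$. Its components are a Maurer-Cartan element $a\in sA^1[[s]]$ and an $A_\infty$-morphism from $A^\tau$ to $(A[[s]],d+[a,-])$. They make $N=(A[[s]],d+a)$ into an $A^\tau$-$A^\iota$-bimodule which reduces to~$I_A$ modulo~$s$.

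The complex~$N$ is complete and torsion-free, and its reduction has finite-dimensional cohomology. So its cohomology is finitely generated over $K[[s]]$ in each degree, and bounded in the $\Z$-graded case. Since both algebras are smooth, $N$ is perfect. The unit and counit of $N\dashv N^\dagger$ are maps between complexes with finitely generated cohomology, and they are isomorphisms modulo~$s$. By Nakayama's lemma~$N$ is an equivalence.

Next we specialise. By~(S4) the~$A_i$ come from smooth and proper algebras~$\mathcal A_i$ over a finitely generated $\Q$-algebra $O\subset K$ (with~$u^{\pm1}$ adjoined in the $\Z_2$-graded case). We may assume that~$O$ contains an element~$t$ with $\partial t\neq0$. Again by~(S4), there is a finitely generated $K$-algebra $O'\subset K[[s]]$ containing $\tau(O)$ such that
\[
\mathcal A_i\otimes_{O,\tau}O'\simeq A_i\otimes_KO'\quad\text{for all } i\,.
\]
The element $\tau(t)=t+s\,\partial t+\dots$ is a nonconstant function on the irreducible $K$-variety $\operatorname{Spec}O'$. It therefore takes a rational value at some point $x:O'\to K$. Then~$A_i$ is equivalent to the base change of~$\mathcal A_i$ along $x\circ\tau:O\to K$. This map is not injective, since~$t$ is transcendental. So its image has smaller transcendence degree than~$K$.
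\end{proof}

\begin{corollary}\label{cor:field}
Every theory~$A$ over~$R$ has a smallest algebraically closed field of definition $k_A\subset k$, and $\Der_A\cap\Der(k)=\Der(k/k_A)$.
\end{corollary}

\begin{proof}
By~(S4) there is an algebraically closed field of definition~$K$ of finite and minimal transcendence degree. By Proposition~\ref{prop:descent} the Kodaira-Spencer map is injective on $\Der(K)$, so $\Der_A\cap\Der(k)=\Der(k/K)$. If~$K'$ is any algebraically closed field of definition, then $\Der(k/K')\subset\Der(k/K)$. Passing to fields of constants gives $K\subset K'$.
\end{proof}

\section{Construction of condensates}

In this section we prove~\eqref{eq:main}. Until Section~\ref{subsec:classification} we work over $R_0=R_F$, where~$F$ is finitely generated over~$\Q$.

\subsection{Approximation by posets}

For a poset~$P$ let $\Q P$ be its linearisation, regarded as a dg category.

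\begin{lemma}\label{lem:poset}
For every dg $\Q$-algebra~$C$ there are a poset~$P$, a $C$-$\Q P$-bimodule~$X$ and a $\Q P$-$C$-bimodule~$Y$ such that $X(p)$ and $Y(p)$ are perfect over~$C$ for all $p\in P$, and
\[
X\otimes_{\Q P}Y\cong C\quad\text{in } D(C\otimes_\Q C^\op)\,.
\]
\end{lemma}

\begin{proof}
In this proof derived categories are regarded as $\infty$-categories. Let $\cT=\Perf(C)$. The functor $x\mapsto\RHom_C(-,x)$ identifies $D(C)=\operatorname{Ind}(\cT)$ with the $\infty$-category of exact functors from $\cT^\op$ to spectra \cite[Prop.\,3.2]{BGT}. These functors take values in rational spectra, which form a full subcategory equivalent to $D(\Q)$. So $D(C)$ embeds fully faithfully into the $\infty$-category $\Fun(\cT^\op,D(\Q))$ of all functors.

Every small $\infty$-category is a localisation of a poset \cite[Tag\,02MD]{Ker}. Choose such a localisation $f:P\to\cT$. Restriction along~$f$ is fully faithful, and so is the composite
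\[
G:D(C)\longrightarrow\Fun(P^\op,D(\Q))\simeq D(\Q P)\,,\qquad x\longmapsto\RHom_C(f(-),x)\,.
\]
It preserves colimits because each $f(p)$ is compact. Its left adjoint~$G'$ sends the module represented by~$p$ to $f(p)$, and $G'G\simeq\mathrm{id}$. Colimit preserving functors between these categories are automatically $\Q$-linear, so by derived Morita theory they are given by bimodules. The bimodules of~$G'$ and~$G$ have values $X(p)=f(p)$ and $Y(p)=\RHom_C(f(p),C)$.
\end{proof}

Now let~$C$ be a theory over~$R_0$, so that $C^\e=C\otimes_{R_0}C^\op$. We define
\[
\Omega(C)=C^\e\otimes_{C\otimes_\Q C^\op}C\,,
\]
and we write $\omega:\Omega(C)\to C$ for the counit of extension and restriction of scalars.

\begin{corollary}\label{cor:poset}
Let~$Z$ be a perfect $C^\e$-module. Every morphism $Z\to\Omega(C)$ factors through $X\otimes_EY$ for some 1-morphisms $X:E\to C$ and $Y:C\to E$, where~$E$ is the incidence algebra over~$R_0$ of a finite poset.
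\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:poset} to~$C$, and compute $X\otimes_{\Q P}Y$ by the bar complex. Extension of scalars to~$C^\e$ replaces each $X(p)\otimes_\Q Y(q)$ by $X(p)\otimes_{R_0}Y(q)$. Hence $\Omega(C)\cong X\otimes_{R_0P}Y$. This bar complex is the filtered union of the bar complexes of the finite full subposets of~$P$. As~$Z$ is perfect, a morphism out of it factors through one of them. The restrictions of~$X$ and~$Y$ to a finite subposet are perfect by~(S1).
\end{proof}

\subsection{Twisted modules}\label{subsec:twisted}

We need to recognise the morphisms that factor through~$\omega$. Fix a basis $\partial_1,\dots,\partial_r$ of $\Der(R_0)$, and let~$\Lambda$ be the exterior algebra over~$R_0$ on generators $\xi_1,\dots,\xi_r$ of degree~$-1$.

A \textsl{twisted module} is a dg $\Lambda$-module $(H\otimes\Lambda,\delta)$, where~$H$ is a finite-dimensional graded $R_0$-module and $\delta=\delta_1+\delta_2+\dots$, with~$\delta_q$ raising the exterior degree by~$q$. The \textsl{constant term} $c_0\in H$ of an element~$c$ is its component of exterior degree zero. Tensor products of twisted modules are taken over~$\Lambda$.

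\begin{lemma}\label{lem:twisted}
For every theory~$C$ over~$R_0$ and every perfect $C^\e$-module~$Z$ there is a twisted module $N(Z,C)$ with
\[
H=\Ext^*_{C^\e}(Z,C)\,,\qquad\delta_1=\sum_i\xi_i\,\kappa_C(\partial_i)\,,
\]
and with the following properties.
\begin{enumerate}
\item[(i)] A morphism $Z\to C$ factors through~$\omega$ if and only if it is the constant term of a cycle of degree zero.
\item[(ii)] Given finitely many pairs $(Z_j,C_j)$, the constant term of a degree zero cycle in $\bigotimes_jN(Z_j,C_j)$ is a morphism $\bigotimes_jZ_j\to\bigotimes_jC_j$ that factors through~$\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$\cO$ be the homogeneous localisation of $R_0\otimes_\Q R_0$ at the kernel of the multiplication map. Its degree zero part is a regular local ring with residue field~$F$ and tangent space $\Der(R_0)$. Choose a regular system of parameters $z_1,\dots,z_r$ dual to the~$\partial_i$. This means that the map
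\begin{equation}\label{eq:jet}
\cO\longrightarrow R_0[\varepsilon]\,,\qquad a\otimes b\longmapsto(a+\varepsilon\,\partial_ja)\,b\,,
\end{equation}
sends~$z_j$ to~$\varepsilon$ and the other~$z_i$ to zero. Let $\cK=\cO\otimes\Lambda(\xi_1,\dots,\xi_r)$ be the Koszul dg algebra with $d\xi_i=-z_i$. It resolves~$R_0$, and $\cK\otimes_\cO R_0=\Lambda$.

Put $E=(C\otimes_\Q C^\op)\otimes_{R_0\otimes_\Q R_0}\cO$ and $E_\cK=E\otimes_\cO\cK$. The map $E_\cK\to C^\e$ is a quasi-isomorphism. Choose a semifree resolution $\widehat Q\to C$ over~$E_\cK$. Then $Q=\widehat Q\otimes_\cK R_0$ is a semifree resolution of~$C$ over~$C^\e$. Since~$\widehat Q$ is also semifree over~$E$, we may take
\[
\Omega(C)=\widehat Q\otimes_\cO R_0\,.
\]
This is a dg module over $C^\e\otimes\Lambda$ with underlying graded module $Q\otimes\Lambda$, and~$\omega$ is reduction modulo the~$\xi_i$.

Let $\widetilde Q\subset\widehat Q$ be the graded $E$-module spanned by the free generators. Write the differential of $p\in\widetilde Q$ as $\tilde dp+\sum_i\xi_i\,\tilde o_i(p)+\dots$, where the dots have exterior degree at least two. The constant term of the equation $d^2p=0$ is
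\[
\tilde d^2=\sum_iz_i\,\tilde o_i\,.
\]
The base change of $(\widetilde Q,\tilde d)$ along~\eqref{eq:jet} is a curved lift of~$Q$. So the reduction of~$\tilde o_j$ to~$Q$ represents $\kappa_C(\partial_j)$.

Take~$Z$ semifree. Then $\Hom_{C^\e}(Z,\Omega(C))$ is $\Hom_{C^\e}(Z,Q)\otimes\Lambda$, with the differential perturbed by terms of positive exterior degree. This perturbation is nilpotent. By the homological perturbation lemma, the complex is $\Lambda$-linearly homotopy equivalent to a twisted module $N(Z,C)$ with the stated~$H$ and~$\delta_1$, compatibly with constant terms. This proves~(i).

For two theories $C,C'$, the module $\widehat Q\otimes_\cK\widehat Q'$ is semifree over $E_\cK\otimes_\cK E'_\cK$, which is the algebra attached to $C\otimes C'$. It is quasi-isomorphic to $\widehat Q\otimes_\cK C'=Q\otimes C'$, so it resolves $C\otimes C'$. Hence $\Omega(C\otimes C')\cong\Omega(C)\otimes_\Lambda\Omega(C')$, compatibly with~$\omega$. Taking tensor products of morphisms gives~(ii).
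\end{proof}

\subsection{Tensor powers}

The next lemma shows that tensor powers contain enough polynomial functions to solve the equations $\delta_1w=o$ that will arise. Let $\Pi=R_0[x_1,\dots,x_s]$ with $|x_i|=-2$, and let $\Pi_{\leqslant n}$ be the polynomials of degree at most~$n$ in the~$x_i$.

\begin{lemma}\label{lem:log}
Let $H=R_0\oplus\fm$ be a finite-dimensional graded commutative algebra with~$\fm$ nilpotent, and let $\chi\in H^\vee$ be its augmentation. Let $\kappa_1,\dots,\kappa_s\in\fm$ be linearly independent elements of degree two. They act on~$H^\vee$, and on $(H^\vee)^{\otimes m}$ by the Leibniz rule. Then for every~$n$ there are an integer~$m$ and a linear map $\gamma:\Pi_{\leqslant n}\to(H^\vee)^{\otimes m}$ of degree zero such that
\[
\gamma\circ\frac{\partial}{\partial x_i}=\kappa_i\circ\gamma\,,\qquad
\gamma(1)=\chi^{\otimes m}\,,\qquad
\gamma(f)(1^{\otimes m})=f(0)\,.
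\]
\end{lemma}

\begin{proof}
The even part of~$H$ is a direct summand for the action of the~$\kappa_i$, so we may assume that~$H$ is commutative. The action of~$\kappa_i$ on~$H^\vee$ extends to a derivation~$D_i$ of $\Sym(H^\vee)$. Since $D_i\chi=0$, it descends to $\Sigma=\Sym(H^\vee)/(\chi-1)$, the ring of functions on $1+\fm$.

Let $g\in1+\fm\otimes\Sigma$ be the canonical element. It satisfies $D_ig=\kappa_ig$. As~$\fm$ is nilpotent, $\log g$ is defined, and $D_i\log g=\kappa_i$. Choose linear forms~$\ell_j$ on~$H$ with $\ell_j(\kappa_i)=\delta_{ij}$, and map~$\Pi$ to~$\Sigma$ by $x_j\mapsto\ell_j(\log g)$. This ring map intertwines $\partial/\partial x_i$ with~$D_i$. It also intertwines evaluation at $x=0$ with evaluation at $g=1$.

The image of $\Pi_{\leqslant n}$ consists of functions of degree at most~$m$, for some~$m$. Homogenising with~$\chi$ identifies these functions with $\Sym^m(H^\vee)$, compatibly with the~$D_i$. Finally embed $\Sym^m(H^\vee)$ into $(H^\vee)^{\otimes m}$ by averaging over permutations.
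\end{proof}

\begin{proposition}\label{prop:core}
Let $A,B$ be theories over~$R_0$. Suppose that~$B$ is connected, that $\Der_B\subset\Der_A$, and that $\dim_F\Der_B\leqslant1$. Then $A\preceq(B^\op)^{\otimes m}\otimes L^{\otimes n}$ for some $m,n$.
\end{proposition}

\begin{proof}
Choose the basis of $\Der(R_0)$ such that $\partial_{s+1},\dots,\partial_r$ span $\Der_B$, so $r-s\leqslant1$. Put $H=\HH^*(B)$. The classes $\kappa_B(\partial_1),\dots,\kappa_B(\partial_s)$ are linearly independent and nilpotent, so Lemma~\ref{lem:log} applies to them. We write~$\kappa_i$ for the operator induced by~$\partial_i$ on any of the spaces below. It is nilpotent, and it is zero for $i>s$.

\smallskip
\textsl{Step 1: a cycle for~$B$.}
Let~$Z$ be the image of the diagonal under the inverse Serre functor of $\Perf(B^\e)$. Then $\Ext^*(Z,-)\cong\Ext^*(-,B)^\vee$ naturally, so $N_B=N(Z,B)$ has underlying module $H^\vee\otimes\Lambda$.

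The multiplication $B^\e\to B$ factors through~$\omega$, because $\omega$ is surjective on cohomology. The induced map $\Ext^*(Z,B^\e)\to H^\vee$ is dual to the unital algebra map $H\to H^*(B)$. The kernel of the latter lies in~$\fm$, so~$\chi$ is in the image of the former. By Lemma~\ref{lem:twisted}(i) there is a cycle $e\in N_B$ with constant term~$\chi$.

\smallskip
\textsl{Step 2: a cycle for $A\otimes B^{\otimes m}$.}
Put $N_m=N(A,A)\otimes_\Lambda N_B^{\otimes m}$. Its underlying module is $H_m\otimes\Lambda$, where $H_m=\HH^*(A)\otimes(H^\vee)^{\otimes m}$. Let $\lambda:H_m\to\HH^*(A)$ be evaluation at $1^{\otimes m}$. We claim that for some~$m$ there is a cycle $c\in N_m$ of degree zero with $\lambda(c_0)=1$.

Consider the auxiliary complex
\begin{equation}\label{eq:aux}
H_m\otimes\Pi\otimes\Lambda\quad\text{with differential}\quad\sum_{i\leqslant s}\xi_i\Big(\kappa_i+\frac{\partial}{\partial x_i}\Big)\,.
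\end{equation}
The operator $\exp(\sum_{i\leqslant s}x_i\kappa_i)$ identifies it with the tensor product of~$H_m$, the de Rham complex of~$\Pi$, and the exterior algebra on $\xi_{s+1},\dots,\xi_r$ with zero differential. Since $r-s\leqslant1$, it is exact in exterior degrees at least two. A map~$\gamma$ as in Lemma~\ref{lem:log} sends the part of~\eqref{eq:aux} of bounded polynomial degree to $(N_{m+m'},\delta_1)$ for some~$m'$, compatibly with differentials.

We show by induction on $q\geqslant2$ that there are~$m$ and $c\in N_m$ of degree zero such that $\lambda(c_0)=1$ and $\delta c$ has exterior degree at least~$q$. For $q=2$ we apply~$\gamma$ to the cycle $\exp(-\sum_ix_i\kappa_i)\cdot1$ of~\eqref{eq:aux} with $m=0$.

Given such a~$c$ for some $q\geqslant2$, let~$o$ be the component of $\delta c$ of exterior degree~$q$. From $\delta^2c=0$ we get $\delta_1o=0$. So $o\otimes1$ is a cycle in~\eqref{eq:aux}, and it is the boundary of an element~$w$ of exterior degree $q-1$. Choose~$\gamma$ and~$m'$ for the polynomial degree of~$w$, and set
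\[
c'=c\otimes e^{\otimes m'}-\gamma(w)\ \in\ N_{m+m'}\,.
\]
Both terms have a differential of exterior degree at least~$q$, with leading term $o\otimes\chi^{\otimes m'}$. So $\delta c'$ has exterior degree at least $q+1$. Since $q-1\geqslant1$ we have $c'_0=c_0\otimes\chi^{\otimes m'}$, and hence $\lambda(c'_0)=1$. For $q>r$ the element~$c$ is a cycle, which proves the claim.

\smallskip
\textsl{Step 3: a partial trace.}
Put $D=B^{\otimes m}$, $Z_D=Z^{\otimes m}$ and $C=A\otimes D$. By Lemma~\ref{lem:twisted}(ii) and Corollary~\ref{cor:poset}, the morphism~$c_0$ factors as
\[
A\otimes Z_D\longrightarrow X\otimes_EY\longrightarrow A\otimes D\,,
\]
where~$E$ is the incidence algebra of a finite poset. Apply the functor $\Phi=\RHom_{D^\e}(Z_D,-)$ from $D(C^\e)$ to $D(A^\e)$. Using the identity of~$Z_D$ on the left and evaluation at $1^{\otimes m}$ on the right, we obtain
\[
I_A\longrightarrow A\otimes\RHom(Z_D,Z_D)\longrightarrow\Phi(X\otimes_EY)\longrightarrow A\otimes(H^\vee)^{\otimes m}\longrightarrow I_A\,.
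\]
The composite is $\lambda(c_0)=1$.

As~$Z_D$ is perfect, $\Phi$ is the tensor product over~$D^\e$ with $Z_D^!=\RHom_{D^\e}(Z_D,D^\e)$. Therefore
\[
\Phi(X\otimes_EY)\cong X\otimes_{D^\op\otimes E}\big(Y\otimes_DZ_D^!\big)\,,
\]
where~$X$ is now regarded as an $A$-$(D^\op\otimes E)$-bimodule. Both factors have finite-dimensional cohomology, so they are 1-morphisms. Thus $A\preceq D^\op\otimes E$, and Lemma~\ref{lem:A2}(i) completes the proof.
\end{proof}

\subsection{The classification theorem}\label{subsec:classification}

\begin{theorem}\label{thm:main}
Let $A,B$ be theories over~$R$, and suppose that~$B$ is not semisimple. Then $A\preceq B^{\otimes m}$ for some $m\geqslant1$ if and only if $\Der_B\subset\Der_A$. In the $\Z$-graded case this is equivalent to $k_A\subset k_B$.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:KS}(i),(ii), and the last statement follows from Corollary~\ref{cor:field}.

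Suppose that $\Der_B\subset\Der_A$. Let $B_1,\dots,B_l$ be the blocks of~$B$, and put $B'=B_1\otimes\dots\otimes B_l$. Then~$B'$ is connected, $B'\preceq B^{\otimes l}$, and $\Der_{B'}=\Der_B$ by~\eqref{eq:Dertensor}.

Let $K\subset k$ be an algebraically closed field of minimal transcendence degree over which both~$A$ and~$B'$ are defined. By~(S4) they come from theories $A_0,B_0$ over~$R_F$ for a finitely generated field~$F$ with algebraic closure~$K$. The theory~$B_0$ is connected by~(S3). Every derivation of~$R_F$ extends to~$R$, so $\Der_{B_0}\subset\Der_{A_0}$.

A nonzero element of $\Der_{B_0}\cap\Der(F)$ would extend to~$K$, and Proposition~\ref{prop:descent} would then contradict the minimality of~$K$. Since $\Der(F)$ has codimension at most one in $\Der(R_F)$, it follows that $\dim_F\Der_{B_0}\leqslant1$. Apply Proposition~\ref{prop:core} to~$A_0$ and $B_0^\op$, and extend scalars to~$k$. With Lemma~\ref{lem:A2}(ii) we obtain
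\[
A\preceq B'^{\otimes m}\otimes L^{\otimes n}\preceq B^{\otimes(lm+n)}\,.\qedhere
\]
\end{proof}

\section{Landau-Ginzburg models}

In this section all theories are $\Z_2$-graded. We compute the Kodaira-Spencer classes of potentials and deduce~\eqref{eq:completion}.

\subsection{Condensates of potentials}

A \textsl{potential} is a polynomial $W\in k[x_1,\dots,x_n]$ that vanishes at the origin and has an isolated critical point there. We regard it as a germ.\footnote{The bicategory in \cite{CR,CM} is defined with polynomial rings, so that all critical points contribute. The germ at the origin is a direct summand of such an object. Our existence statements therefore hold in that convention too.} Thus $\Jac(W)=k[[x]]/(\partial_{x_1}W,\dots,\partial_{x_n}W)$ and $\LG(W,V)=\hmf(k[[z,x]],V-W)$. We write $V\boxplus W$ for the sum in disjoint variables.

Choose polynomials~$w_i$ with $W=\sum_ix_iw_i$. Let~$G$ be the exterior algebra over $R[x]$ on generators~$\theta_i$ of degree one, equipped with
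\[
d_G=\sum_i\big(u\,x_i\,\theta_i^*+w_i\,\theta_i\big)\,,\qquad d_G^2=uW\,,
\]
and let $A_W=\End_{R[x]}(G)$. We use the following results of Dyckerhoff \cite[Sect.\,4--7]{Dyc}.
\begin{enumerate}
\item[(D1)] $A_W$ is a theory, $W\mapsto A_W$ identifies $\LG$ with a full subbicategory of~$\Sm$, and $A_{V\boxplus W}=A_V\otimes A_W$.
\item[(D2)] The central action of $R[x]$ induces an isomorphism $\Jac(W)[u^{\pm1}]\cong\HH^*(A_W)$.
\item[(D3)] The Serre functor of~$A_W$ is the shift~$[n]$, so its square is the identity.
\item[(D4)] $H^*(A_W)$ is the Clifford algebra of the quadratic part of~$W$.
\end{enumerate}
If the Hessian of~$W$ at the origin is degenerate, then by~(D4) the radical of $H^*(A_W)$ is nonzero. A nonzero element of the radical is not of the form $\varphi\psi\varphi$, so~$A_W$ is not semisimple. From now on we write~$W$ for~$A_W$.

\begin{lemma}\label{lem:KSW}
For $\partial\in\Der(k)$ and $c\in k$ we have $\kappa_W(\partial+c\,u\partial_u)=u\,(\partial W+cW)$ in $\Jac(W)[u^{\pm1}]$, where~$\partial$ acts on the coefficients of~$W$.
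\end{lemma}

\begin{proof}
As a graded algebra, $A_W$ is a matrix algebra over $R[x]$, with rational structure constants. So $(A_W)_\tau$ is $A_W[\varepsilon]$ with differential $[\tau(d_G),-]$. A curved lift of the diagonal is $A_W[\varepsilon]$ with
\[
\tilde d(a)=\tau(d_G)\,a-(-1)^{|a|}a\,d_G\,.
\]
Its square is multiplication by $\tau(uW)-uW=\varepsilon\,u\,(\partial W+cW)$.
\end{proof}

Theorem~\ref{thm:main} now takes an explicit form.

\begin{theorem}\label{thm:potentials}
Let $V,W$ be potentials, and suppose that the Hessian of~$W$ at the origin is degenerate. Then $V\preceq W^{\boxplus m}$ for some~$m$ if and only if, for all $\partial\in\Der(k)$ and $c\in k$,
\[
\partial W+cW=0\ \text{ in }\Jac(W)\quad\Longrightarrow\quad\partial V+cV=0\ \text{ in }\Jac(V)\,.
\]
\end{theorem}

For the next result put
\[
U=v^5+v^2w^2+w^5\,,\qquad W_t=y^4+t\,y^2z^2+z^4\,.
\]

\begin{theorem}\label{thm:universal}
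Let~$A$ be any $\Z_2$-graded theory, and let $t_1,\dots,t_l$ be a transcendence basis of~$k_A$ over~$\Q$. Then for some~$m$,
\[
A\preceq\big(U\boxplus W_{t_1}\boxplus\dots\boxplus W_{t_l}\big)^{\boxplus m}\,.
\]
Moreover, $A$ is a condensate of $x_1^3+\dots+x_m^3$ for some~$m$ if and only if~$A$ is defined over~$\Qbar$ and $\kappa_A(u\partial_u)=0$.
\end{theorem}

\begin{proof}
The Hessian determinant of a potential is nonzero in its Jacobi ring. In $\Jac(U)$ we have $U=\frac15v^2w^2$, and the Hessian determinant is $(400vw-44)\,v^2w^2$. So $U\neq0$ in $\Jac(U)$. In $\Jac(W_t)$ we have $W_t=0$, and the Hessian determinant is $36(4-t^2)\,y^2z^2$. So $y^2z^2\neq0$ for $t\neq\pm2$.

Let $W=U\boxplus W_{t_1}\boxplus\dots\boxplus W_{t_l}$. By Lemma~\ref{lem:KSW} and~\eqref{eq:Dertensor}, a derivation $\partial+c\,u\partial_u$ lies in $\Der_W$ if and only if $c=0$ and $\partial t_j=0$ for all~$j$. Such a derivation vanishes on $k_A[u^{\pm1}]$, so it lies in $\Der_A$. Theorem~\ref{thm:main} gives the first claim.

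For the second claim note that $\Der_{x^3}=\Der(R)$, and apply Theorem~\ref{thm:main} together with Corollary~\ref{cor:field}.
\end{proof}

\subsection{The completed bicategories}

Theorem~\ref{thm:universal} shows that every theory is an object of $\LG_\sep$. We now check that no other objects appear.

\begin{proposition}\label{prop:lift}
Every separable algebra $M\in\Sm(B,B)$ is isomorphic to $X^\dagger\otimes_AX$ for a theory~$A$ and a 1-morphism $X:B\to A$ whose counit has a section.
\end{proposition}

\begin{proof}
A bimodule section of the multiplication splits the bar resolution of~$M$. Hence for every $M$-bimodule~$N$ in $D(B^\e)$, the Hochschild complex with terms $\Ext^*_{B^\e}(M^{\otimes_Bp},N)$ is exact in degrees $p>0$.

Represent~$M$ by a semifree $B$-bimodule. Its tensor powers over~$B$ are then semifree too. Choose~$m_2$ representing the multiplication and~$m_3$ witnessing associativity. Suppose that $m_2,\dots,m_{n-1}$ satisfy the $A_\infty$-relations in arities less than~$n$, where $n\geqslant4$. By the usual obstruction calculus, see \cite[App.\,B]{LH}, the obstruction to choosing~$m_n$ is a Hochschild $n$-cocycle with values in~$M$. It can be changed by an arbitrary coboundary by adding a closed map to~$m_{n-1}$, and so it can be made to vanish. Thus~$M$ lifts to a non-unital $A_\infty$-algebra in dg $B$-bimodules. The bar-cobar construction replaces this by a non-unital dg algebra~$J$.

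The unit of~$M$ gives a central idempotent~$e$ in the cohomology of the unital dg algebra $B\oplus J$. The derived localisation $A=(B\oplus J)[e^{-1}]$ has cohomology $H^*(J)$. So we obtain a map of dg algebras $B\to A$ with $A\cong M$ as algebras in $D(B^\e)$. In particular~$A$ has finite-dimensional cohomology.

For a dg $A$-bimodule~$N$, the bar resolution of~$A$ relative to~$B$ gives a spectral sequence from the Hochschild cohomology of~$M$ with values in~$N$ to $\Ext^*_{A^\e}(A,N)$. It is concentrated in $p=0$. So morphisms $A\to N$ in $D(A^\e)$ are the same as $M$-bimodule maps $M\to N$. Taking $N=A\otimes_BA$ and $N=A$, we find that the multiplication $A\otimes_BA\to A$ has a section in $D(A^\e)$. Since~$B$ is smooth, $A\otimes_BA$ is perfect over~$A^\e$, and hence~$A$ is a theory. We take for~$X$ the $A$-$B$-bimodule~$A$.
\end{proof}

\begin{theorem}\label{thm:completion}
The bicategory $\LG_\sep$ is equivalent to the bicategory~$\Sm$ of all smooth and proper $\Z_2$-graded dg algebras. Under this equivalence, $\LG_\eq$ is the full subbicategory of those~$A$ for which $S_A^N\cong I_A$ for some $N\geqslant1$.
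\end{theorem}

\begin{proof}
Both $\LG_\sep$ and~$\Sm$ are full subbicategories of $\Sm_\sep$. By Proposition~\ref{prop:lift} and Lemma~\ref{lem:sep}, every object of $\Sm_\sep$ is equivalent to one of~$\Sm$. By Theorem~\ref{thm:universal} and Lemma~\ref{lem:sep}, every object of~$\Sm$ is equivalent to one of $\LG_\sep$. This proves the first statement. In the rest of the proof we omit the subscripts on compositions of 1-morphisms.

Suppose that $S_A^N\cong I_A$. We may take~$N$ even. Choose a potential~$W$ and $X_0:W\to A$ whose counit has a section, and put
\[
X=\bigoplus_{i=0}^{N-1}S_A^i\otimes X_0\otimes S_W^{-i}\,.
\]
The counit $\ev$ of~$X$ still has a section, since~$X_0$ is a summand of~$X$. By~(D3) we have $S_A\otimes X\cong X\otimes S_W$, so by~(S2) the right adjoint~$X^\dagger$ is also a left adjoint. Let $\eta:I_A\to X\otimes X^\dagger$ be the unit of this second adjunction.

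Every map $I_A\to X\otimes X^\dagger$ is of the form $(\varphi\otimes1)\circ\eta$ with $\varphi\in\End(X)$. Hence the condition that $\ev\circ(\varphi\otimes1)\circ\eta$ is invertible defines a nonempty Zariski open subset of the finite-dimensional space $\End(X)$. This subset contains an invertible~$\varphi$. Twisting the second adjunction by~$\varphi$, we may assume that $\ev\circ\eta$ is invertible. By \cite[Prop.\,4.3(iii)]{CR} the algebra $M=X^\dagger\otimes X$ then has a $\Delta$-separable Frobenius structure. So $(W,M)$ lies in $\LG_\eq$, and it is equivalent to~$A$.

Conversely, suppose that $X:(W,M)\to(A,I_A)$ is an equivalence in $\Sm_\eq$. By \cite[Prop.\,4.4(ii)]{CR} the left and right adjoints of~$X$ in~$\Sm$ are isomorphic, and $I_A$ is a summand of $X\otimes X^\dagger$. By~(S2) and~(D3) we get $S_A^2\otimes X\cong X$. So for every~$j$ the bimodule $S_A^{2j}$ is a summand of
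\[
S_A^{2j}\otimes X\otimes X^\dagger\cong X\otimes X^\dagger\,.
\]
By the Krull-Schmidt property this bimodule has only finitely many summands up to isomorphism. Hence two of the powers $S_A^{2j}$ agree, and~$S_A$ has finite order.
\end{proof}

\section{Examples}

We conclude with the consequences for varieties, and with a remark on what remains open.

\subsection{Varieties and Belyi's theorem}

Let $k=\C$. For a smooth projective variety~$Y$ there is a $\Z$-graded theory~$A_Y$ with $\Perf(A_Y)\cong D^b(Y)$. It is connected, and $A_{Y\times Z}\simeq A_Y\otimes A_Z$. If $\dim Y>0$, then the map $\cO_Y\to\cO_p$ to a skyscraper sheaf shows that~$A_Y$ is not semisimple. We write~$k_Y$ for $k_{A_Y}$.

\begin{lemma}\label{lem:kY}
The field~$k_Y$ is the smallest algebraically closed field of definition of the variety~$Y$.
\end{lemma}

\begin{proof}
If~$Y$ is defined over a field, then so is~$A_Y$. It remains to see that~$Y$ is defined over the countable field $K=k_Y$. All conjugates of~$Y$ under $\operatorname{Aut}(\C/K)$ have equivalent derived categories. Anel and To\"en~\cite{AT} proved that only countably many smooth projective complex varieties have a given derived category. So the conjugates fall into countably many isomorphism classes.

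Now argue as in~\cite{GD}. Spread~$Y$ out to a family over a $K$-variety~$T$ whose very general complex fibres are conjugates of~$Y$. The locus of each isomorphism class is a countable union of constructible sets. So the locus of some conjugate contains a dense open subset of~$T_\C$, and this subset contains a $K$-point.
\end{proof}

\begin{corollary}\label{cor:varieties}
Let $Y,Z$ be smooth projective complex varieties with $\dim Z>0$.
\begin{enumerate}
\item[(i)] $D^b(Y)$ is a condensate of $D^b(Z^m)$ for some~$m$ if and only if~$Y$ is defined over~$k_Z$.
\item[(ii)] $Y$ is defined over~$\Qbar$ if and only if $D^b(Y)$ is a condensate of $D^b((\mathbb P^1)^m)$ for some~$m$. Equivalently, $A_Y[u^{\pm1}]$ is a condensate of $x_1^3+\dots+x_m^3$ for some~$m$.
\item[(iii)] Every smooth and proper $\Z$-graded dg category over~$\C$ is a condensate of the derived category of a product of elliptic curves.
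\end{enumerate}
\end{corollary}

\begin{proof}
Part~(i) and the first statement of~(ii) follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:kY}. By Lemma~\ref{lem:KS}(iii) we have $\Der_{A_Y[u^{\pm1}]}=\Der_{A_Y}\oplus\C\,u\partial_u$, so the second statement of~(ii) follows from Theorem~\ref{thm:universal}. For~(iii), given~$A$, let~$Z$ be a nonempty product of elliptic curves whose $j$-invariants include a transcendence basis of~$k_A$. Then $k_A\subset k_Z$ by~\eqref{eq:Dertensor} and Lemma~\ref{lem:kY}.
\end{proof}

\subsection{Calabi-Yau categories}

If a $\Z$-graded theory~$A$ is fractional Calabi-Yau, then the Serre functor of $A[u^{\pm1}]$ has finite order. By Theorem~\ref{thm:completion} there are then a potential~$W$ and a $\Delta$-separable Frobenius algebra $M\in\LG(W,W)$ with
\[
\Perf\big(A[u^{\pm1}]\big)\cong\operatorname{mod}(M)\,,\qquad
\HH^0\big(A[u^{\pm1}]\big)\cong\End_{MM}(M)\,.
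\]
This applies to every smooth projective variety with torsion canonical bundle, and to the fractional Calabi-Yau components constructed in~\cite{Kuz}. As~$k$ may be a Novikov field, it also applies to any smooth and proper Fukaya category which is Calabi-Yau.

For example, consider a smooth quintic threefold $\sum_ix_i^5=5\psi\prod_ix_i$. It is an object of the equivariant completion of a Fermat cubic if~$\psi$ is algebraic. If~$\psi$ is transcendental, then it is not even a condensate of a potential with algebraic coefficients, but it is an object of the equivariant completion of some $W_\psi^{\boxplus m}$.

\begin{remark}\label{rem:limits}
The Frobenius algebras in Theorem~\ref{thm:completion} are in general not shown to be symmetric, because the counit of~$X$ is split with the help of an endomorphism~$\varphi$ and not by the quantum dimension of~$X$. Quantum dimensions are components of Chern characters, so their invertibility imposes conditions on algebraic cycles which our method does not address. We do not know whether every Calabi-Yau variety lies in $\LG_\orb$. The proof of Theorem~\ref{thm:main} also gives no bound on~$m$, since the poset in Corollary~\ref{cor:poset} is found by a compactness argument.
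\end{remark}

\end{document}
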